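\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\DeclareMathOperator{\sech}{sech}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\numberwithin{equation}{section}

\title{A short proof of the transverse stability threshold for line solitons of wave guide Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bahri, Ibrahim and Kikuchi showed that the line soliton of the wave guide Schr\"odinger equation on $\R\times\T$, with power $1<p<5$, is stable at frequencies below $\omega_p=4/((p-1)(p+3))$ and unstable above it. We give a short, self-contained proof. Instability follows from the energy and the Cauchy--Schwarz inequality, with no unstable eigenvalue and no semigroup estimate. The argument applies to all weak solutions that do not gain energy, so no well-posedness hypothesis is needed. We also obtain the threshold for the ground states without any regularity theory.
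\end{abstract}

\section{Introduction}

This paper concerns the wave guide Schr\"odinger equation
\begin{equation}\label{WS}
i\partial_t\psi+\partial_{xx}\psi-|D_y|\psi+|\psi|^{p-1}\psi=0,
\qquad (x,y)\in\R\times\T,
\end{equation}
with $1<p<5$ and $\T=\R/2\pi\Z$. The operator $|D_y|$ multiplies the $n$-th Fourier coefficient in $y$ by $|n|$. The energy and the mass are
\[
\cH(u)=\tfrac12\|\partial_xu\|_2^2+\tfrac12\||D_y|^{\frac12}u\|_2^2-\tfrac1{p+1}\|u\|_{p+1}^{p+1},
\qquad \cM(u)=\tfrac12\|u\|_2^2,
\]
and the energy space $X=H^1_xL^2_y\cap L^2_xH^{1/2}_y$ has the norm given by
\[
\|u\|_X^2=\|\partial_xu\|_2^2+\||D_y|^{\frac12}u\|_2^2+\|u\|_2^2 .
\]
Chen \cite{Chen} proved that \eqref{WS} is globally well posed in $X$ for $p\le2$. For $p>2$ this is open, as far as we know. We therefore work with a wide class of solutions.

\begin{definition}\label{def}
A \emph{solution} on an interval $[0,T)$, $T\le\infty$, is a weakly continuous map $\psi\colon[0,T)\to X$ which satisfies \eqref{WS} in the sense of distributions and $\cH(\psi(t))\le\cH(\psi(0))$ for all $t$.
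\end{definition}

For $\omega>0$, the function $e^{i\omega t}\varphi$ solves \eqref{WS} exactly when
\begin{equation}\label{sp}
-\partial_{xx}\varphi+|D_y|\varphi+\omega\varphi-|\varphi|^{p-1}\varphi=0,
\end{equation}
that is, when $\varphi$ is a critical point of the action $\cS_\omega=\cH+\omega\cM$. The \emph{line soliton} is the $y$-independent solution
\[
R_\omega(x)=\Big(\frac{(p+1)\omega}{2}\Big)^{\frac1{p-1}}\sech^{\frac2{p-1}}\Big(\frac{(p-1)\sqrt\omega}{2}\,x\Big).
\]
We measure the distance to its orbit in a normed space $Z$ by
\[
d_Z(u)=\inf_{\theta,z\in\R}\|u-e^{i\theta}R_\omega(\cdot-z)\|_Z .
\]
The standing wave $e^{i\omega t}R_\omega$ is called \emph{stable} if solutions starting sufficiently close to $R_\omega$ in $X$ exist for all $t\ge0$ and keep $d_X$ below any prescribed $\varepsilon>0$. Otherwise it is \emph{unstable}.

On the line, the stability of $R_\omega$ for $p<5$ is classical \cite{CL,W,GSS}. Nonlinear transverse instability for the cubic Schr\"odinger equation was proved by Rousset and Tzvetkov \cite{RT}. Yamazaki \cite{Y1,Y2} treated nonsmooth nonlinearities, controlling the high transverse frequencies by the energy. Bahri, Ibrahim and Kikuchi \cite{BIK} adapted his method to \eqref{WS}. They construct an unstable eigenvalue by bifurcation and continuation, bound the linearized group through a spectral mapping theorem \cite{GO}, estimate the nonlinearity in mixed norms, and close a Duhamel bootstrap. The recent work \cite{KST} on a related model also goes through linear instability and spectral mapping. We prove the main theorem of \cite{BIK} without these four steps, in the following form.

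\begin{theorem}\label{thm-1}
Let $1<p<5$ and $\omega_p=\frac{4}{(p-1)(p+3)}$.
\begin{itemize}
\item[\rm(i)] If $0<\omega<\omega_p$, then $e^{i\omega t}R_\omega$ is stable. More precisely, there are $\delta_0,C>0$ such that for every $\psi_0\in X$ with $d_X(\psi_0)<\delta_0$ there is a solution on $[0,\infty)$ with $\psi(0)=\psi_0$. Every solution with this initial value extends to $[0,\infty)$ and satisfies
\[
\sup_t d_X(\psi(t))\le C\,d_X(\psi_0).
\]
\item[\rm(ii)] If $\omega>\omega_p$, then $e^{i\omega t}R_\omega$ is unstable. More precisely, there are $\kappa,\varepsilon,C>0$ such that, for all small $\delta>0$, no solution with
\begin{equation}\label{data}
\psi(0)=R_\omega+\delta(1+i\kappa)R_\omega^{\frac{p+1}2}\cos y
\end{equation}
exists and satisfies $d_X(\psi(t))\le\varepsilon$ on the whole interval $[0,C\log(1/\delta)]$.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{BIK} is stated for data in $H^1_xL^2_y\cap L^2_xH^s_y$ with $s>1/2$, and for solutions that conserve mass and energy. These are solutions in our sense, and the data \eqref{data} lie in all of these spaces. So that case is included.

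The global existence in the definition of stability needs a comment. The proof in \cite{BIK} invokes \cite{GSS}, which presupposes well-posedness in the energy space; see also the discussion in \cite{Chen}. We make no such assumption, and we prove global existence in the class of Definition \ref{def}. We do not prove uniqueness, or that the extra $H^s_y$ regularity persists for all time. Neither is proved in \cite{BIK}; for $p\le2$ and $1/2\le s\le1$ both are in \cite{Chen}.
\end{remark}

Part (i) uses the Lyapunov method of Weinstein \cite{W} and Grillakis, Shatah and Strauss \cite{GSS}, as does \cite{BIK}. The new part is the proof of (ii). On the nonzero Fourier modes in $y$, the linearized equation is $\alpha_t=L_-\beta$, $\beta_t=-L_+\alpha$, where $L_\pm$ are defined in \eqref{L} and $L_->0$. If the energy $\langle L_+\alpha,\alpha\rangle+\langle L_-\beta,\beta\rangle$ is negative, the Cauchy--Schwarz inequality shows that $I=\langle\alpha,L_-^{-1}\alpha\rangle$ is logarithmically convex in time. For linear systems this is a classical idea; see Laval, Mercier and Pellat \cite{LMP} and Knops and Payne \cite{KP}, and see Levine \cite{Le} for the related concavity method for nonlinear equations. We observe that the argument survives the nonlinearity and the modulation. The loss of convexity is bounded by a positive power of $I$, and this has a small time integral because $I$ grows exponentially. Hence a single negative direction of $L_+$ suffices, however many other negative or neutral directions there are.

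We also revisit the second result of \cite{BIK}. A \emph{ground state} is a nonzero solution of \eqref{sp} in $X$ with least action.

\begin{theorem}\label{thm-2}
Let $1<p<5$. Ground states exist for every $\omega>0$, and there is $\omega_*\in(0,\omega_p]$ such that $R_\omega$ is a ground state if and only if $\omega\le\omega_*$. For $\omega<\omega_*$ it is the only one, up to phase and translation.
\end{theorem}

\begin{remark}
We do not claim uniqueness at $\omega=\omega_*$. The argument for this in \cite{BIK} uses $\int_\R\overline{u}\,|D_y|u\,dx\ge0$ for each fixed $y$, which in general holds only after integration in $y$.
\end{remark}

The proof in \cite{BIK} follows \cite{TTV}. It lets $\omega\to0$ and needs uniform elliptic estimates. We instead combine the sharp one-dimensional inequality on each line $\R\times\{y\}$ with a Sobolev inequality on $\T$. This is the strategy of Dolbeault, Esteban and Loss \cite{DEL} for the Laplacian on cylinders.

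Sections 2 and 3 prove the two parts of Theorem \ref{thm-1}. Section 4 proves Theorem \ref{thm-2} and is not needed for them.

\subsection{Notation}

The circle carries the measure $dy/2\pi$, and $\|\cdot\|_q$ is the $L^q$ norm. We write $\langle u,w\rangle=\Re\int u\overline w$, also for the pairing of $X^*$ with $X$. For $u\in X^*$, let $u_0(x)$ be its mean in $y$ and $u^\sharp=u-u_0$; the symbol $\psi_0$ is reserved for initial data. We set
\[
R=R_\omega,\quad \nu=\omega/\omega_p,\quad \gamma=\min\{1,p-1\},\quad f(u)=|u|^{p-1}u,\quad Y=L^2\cap L^{p+1}.
\]
Constants depend only on $p$ and $\omega$.

We use two standard facts. First, $X\subset L^q$ for $2\le q<6$, compactly on bounded sets of $\R\times\T$. This follows from the Hausdorff--Young inequality, since $(1+\xi^2+|n|)^{-1/2}\in L^r(\R\times\Z)$ for $r>3$, and from Rellich's theorem. In particular $X\subset Y$ and $L^{(p+1)/p}\subset X^*$.

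Second, if two curves $u(t),w(t)$ are bounded in $X$ and Lipschitz in $X^*$, then they are continuous in $Y$ by interpolation, and $\langle u,w\rangle$ is Lipschitz with derivative $\langle u_t,w\rangle+\langle w_t,u\rangle$ almost everywhere. By \eqref{WS}, every solution is such a curve on compact time intervals. In particular, it conserves $\cM$.

\section{Stability for $0<\omega<\omega_p$}

Everything in this section before the proof of Theorem \ref{thm-1}\,(i) holds for all $\omega>0$. For $v=a+ib$ with $a,b$ real, put $Lv=L_+a+iL_-b$, where
\begin{equation}\label{L}
\begin{gathered}
L_\pm=\ell_\pm+|D_y|,\\
\ell_+=-\partial_{xx}+\omega-pR^{p-1},\qquad \ell_-=-\partial_{xx}+\omega-R^{p-1}.
\end{gathered}
\end{equation}
Since $R$ is bounded,
\begin{equation}\label{garding}
\|v\|_X^2\le\langle Lv,v\rangle+C\|v\|_2^2 .
\end{equation}
Let $\Lambda=\partial_\omega R_\omega$ and $m=\langle\Lambda,R\rangle$. Then $m>0$, because $\|R_\omega\|_2^2$ is proportional to $\omega^{\frac2{p-1}-\frac12}$ and $p<5$. Define
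\[
\cF(u)=\cS_\omega(u)-\cS_\omega(R)+\frac1m\big(\cM(u)-\cM(R)\big)^2,
\qquad
\cB(v)=\langle Lv,v\rangle+\frac2m\langle v,R\rangle^2 .
\]
The functional $\cF$ is invariant under phase rotations and translations, and $\cF(\psi(t))\le\cF(\psi(0))$ for every solution.

\begin{lemma}\label{lem-taylor}
If $v\in X$ and $\|v\|_Y\le1$, then $\cS_\omega'(R+v)=Lv-N(v)$ with $\|N(v)\|_{X^*}\lesssim\|v\|_Y^{1+\gamma}$, and
\begin{equation}\label{taylor}
\cF(R+v)=\tfrac12\cB(v)+O(\|v\|_Y^{2+\gamma}).
\end{equation}
\end{lemma}

\begin{proof}
We have $N(v)=f(R+v)-f(R)-Df(R)v$, so
\[
|N(v)|\lesssim(R+|v|)^{p-1-\gamma}|v|^{1+\gamma}.
\]
H\"older's inequality gives $\|N(v)\|_{(p+1)/p}\lesssim\|v\|_{p+1}^{1+\gamma}$. To get \eqref{taylor}, integrate $\langle\cS_\omega'(R+tv),v\rangle$ over $0\le t\le1$ and use $\cM(R+v)-\cM(R)=\langle v,R\rangle+\frac12\|v\|_2^2$.
\end{proof}

The next lemma contains all the spectral information we need. Its one-dimensional part is the classical coercivity estimate of \cite{W}.

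\begin{lemma}\label{lem-spec}
The function $\phi=R^{(p+1)/2}$ satisfies $\ell_+\phi=-\nu\phi$. For every $v=a+ib\in X$,
\begin{gather}
\cB(v)=\cB(v_0)+\langle L_+a^\sharp,a^\sharp\rangle+\langle L_-b^\sharp,b^\sharp\rangle,\label{split}\\
\langle L_+a^\sharp,a^\sharp\rangle\ge(1-\nu)\|a^\sharp\|_2^2,\qquad
\langle L_-b^\sharp,b^\sharp\rangle\ge\|b^\sharp\|_2^2.\label{sharp}
\end{gather}
Moreover $\cB(v_0)\gtrsim\|v_0\|_2^2$, provided that
\begin{equation}\label{orth}
\langle v,iR\rangle=\langle v,R'\rangle=0 .
\end{equation}
\end{lemma}

\begin{proof}
From $R''=\omega R-R^p$ and $(R')^2=\omega R^2-\frac2{p+1}R^{p+1}$ we obtain
\[
\ell_-R=0,\qquad \ell_+R'=0,\qquad \ell_+\Lambda=-R,\qquad
\ell_+\phi=\Big(1-\frac{(p+1)^2}4\Big)\omega\phi=-\nu\phi .
\]
Both $\ell_\pm$ have essential spectrum $[\omega,\infty)$. The functions $R$ and $\phi$ have no zero, and $R'$ has exactly one. By Sturm's oscillation theorem, $\ell_-\ge0$ and $\ell_+\ge-\nu$. By the same theorem, $\ell_-$ and $\ell_+$ have positive lower bounds on $\{R\}^\perp$ and $\{\phi,R'\}^\perp$ respectively. Now \eqref{split} holds because $R$ is independent of $y$, and \eqref{sharp} holds because $|D_y|\ge1$ on functions of mean zero.

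Assume \eqref{orth}. Then $b_0\perp R$, so $\langle\ell_-b_0,b_0\rangle\gtrsim\|b_0\|_2^2$. Since $\nu\langle\Lambda,\phi\rangle=\langle R,\phi\rangle>0$, we can write $a_0=w+t\Lambda$ with $w\perp\phi$. Also $w\perp R'$, because $\Lambda$ is even. Using $\ell_+\Lambda=-R$, we find
\[
\langle\ell_+a_0,a_0\rangle+\frac2m\langle a_0,R\rangle^2
=\langle\ell_+w,w\rangle+\frac m2t^2+\frac2m\Big(\langle a_0,R\rangle-\frac{mt}2\Big)^2
\gtrsim\|w\|_2^2+t^2 .
\]
The right side controls $\|a_0\|_2^2$.
\end{proof}

We now combine this with the usual choice of modulation parameters.

\begin{proposition}\label{prop-energy}
There is $r>0$ such that every $u\in X$ with $d_Y(u)\le r$ can be written as
\[
u=e^{i\theta}(R+v)(\cdot-z),\qquad\text{with \eqref{orth} and }\ \|v\|_Y\lesssim d_Y(u).
\]
Here $(\theta,z)\in\T\times\R$ is a $C^1$ function of $u$ on a neighbourhood of the orbit in $X^*$. It vanishes if $u$ is near $R$ and $u-R$ already satisfies \eqref{orth}. Furthermore,
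\begin{equation}\label{energy}
\|v\|_X^2\le C\cF(u)+C'\|\Re v^\sharp\|_2^2,\qquad\text{where $C'=0$ if $\omega<\omega_p$.}
\end{equation}
\end{proposition}

\begin{proof}
For $g=(\theta,z)$ let $\tau_gu=e^{i\theta}u(\cdot-z)$. Condition \eqref{orth} says that
\[
\Phi(g,u):=\big(\langle u,\tau_g(iR)\rangle,\ \langle u,\tau_gR'\rangle\big)=0 .
\]
The map $\Phi$ is $C^1$ on $\T\times\R\times X^*$, with $\Phi(0,R)=0$ and $D_g\Phi(0,R)=\operatorname{diag}(-\|R\|_2^2,\|R'\|_2^2)$. For $u$ near $R$, the implicit function theorem gives a unique small zero $g(u)$. It is $C^1$ and $|g(u)|\lesssim\|u-R\|_{X^*}$, so $\|v\|_Y\lesssim\|u-R\|_Y$. The rule $g(\tau_hu)=h+g(u)$ extends $g$ to a tube around the orbit. This is consistent by local uniqueness, since $\tau_hR$ is close to $R$ in $X^*$ only when $h$ is small.

Lemma \ref{lem-spec} gives $\cB(v)\ge c\|v_0\|_2^2+\|b^\sharp\|_2^2+(1-\nu)\|a^\sharp\|_2^2$. With \eqref{garding}, this yields $\|v\|_X^2\le C\cB(v)+C'\|a^\sharp\|_2^2$, where $C'=0$ if $\nu<1$. Now apply \eqref{taylor}. The remainder is $O(r^\gamma\|v\|_X^2)$ and is absorbed when $r$ is small.
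\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1}\,{\rm(i)}]
Let $u(t)\in X$ be any curve which is continuous in $Y$ and satisfies $\cF(u(t))\le\cF(u(0))$. Suppose that $\delta=d_X(u(0))$ is small. By \eqref{taylor}, $\cF(u(0))\lesssim\delta^2$. As long as $d_Y(u(t))\le r$, \eqref{energy} gives
\begin{equation}\label{apriori}
d_Y(u(t))\lesssim d_X(u(t))\lesssim\delta .
\end{equation}
By continuity, \eqref{apriori} holds on the whole interval of definition. This proves the estimate for every solution.

Global existence follows by the standard compactness method. Let $\Pi_k$ be the Fourier projection onto $\{\xi^2+|n|\le k\}$. The equation
\[
i\partial_tu_k=\Pi_k\cH'(u_k),\qquad u_k(0)=\Pi_k\psi_0,
\]
is a locally Lipschitz ODE in $\Pi_kL^2$ that conserves $\cM$ and $\cH$. For large $k$, \eqref{apriori} shows that $u_k$ is global and uniformly bounded in $X$, hence uniformly Lipschitz in $X^*$. By the Arzel\`a--Ascoli theorem, a subsequence satisfies $u_k(t)\rightharpoonup\psi(t)$ in $X$ for every $t$, with $\psi$ weakly continuous. Local compactness gives $f(u_k(t))\rightharpoonup f(\psi(t))$ in $L^{(p+1)/p}$. So $\psi$ solves \eqref{WS}, and therefore conserves mass. It follows that $u_k(t)\to\psi(t)$ strongly in $L^2$, and then in $Y$. Thus $\cH(\psi(t))\le\liminf\cH(u_k(t))=\cH(\psi_0)$.

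Finally, consider a solution on $[0,T)$ with $T<\infty$. By \eqref{apriori} it is bounded in $X$ and Lipschitz in $X^*$. So it has a limit $\psi(T)$, weakly in $X$ and strongly in $Y$. This limit satisfies $\cH(\psi(T))\le\cH(\psi_0)$, and hence \eqref{apriori}. We continue from $\psi(T)$ by the construction above.
\end{proof}

\section{Instability for $\omega>\omega_p$}

Now $\nu>1$, so the function $\chi=\phi(x)\cos y$ satisfies
\begin{equation}\label{negative}
\langle L_+\chi,\chi\rangle=(1-\nu)\|\chi\|_2^2<0 .
\end{equation}
Fix $\kappa>0$ with $\langle L_+\chi,\chi\rangle+\kappa^2\langle L_-\chi,\chi\rangle<0$. The initial value \eqref{data} is $R+\delta(1+i\kappa)\chi$, and $\chi$ has mean zero in $y$. By \eqref{taylor}, $\cF(\psi(0))<0$ for small $\delta$.

Let $\psi$ be a solution with this initial value, and suppose that $d_X(\psi(t))\le\varepsilon$ on $[0,T]$. The number $\varepsilon$ will be chosen small, and no constant below depends on $\varepsilon$, $\delta$ or $T$. By Proposition \ref{prop-energy},
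\[
\psi(t)=e^{i\theta(t)}(R+v(t))(\cdot-z(t)),\qquad \|v(t)\|_Y\lesssim\varepsilon,\qquad v(0)=\delta(1+i\kappa)\chi .
\]
The functions $\theta$ and $z$ are Lipschitz, and $v$ is bounded in $X$ and Lipschitz in $X^*$. Write $v^\sharp=\alpha+i\beta$ with $\alpha,\beta$ real. By \eqref{sharp} and \eqref{garding}, $L_-$ is coercive on the real mean-zero functions in $X$. It is therefore an isomorphism from that space onto its dual, and we may define
\[
I=\langle\alpha,L_-^{-1}\alpha\rangle,\qquad A=\langle\alpha,\beta\rangle,\qquad K=\langle L_-\beta,\beta\rangle .
\]
The functions $I$ and $A$ are Lipschitz in $t$.

\begin{lemma}\label{lem-virial}
For small $\varepsilon$, the following hold on $[0,T]$, the second line almost everywhere:
\begin{gather}
A^2\le IK,\qquad 0<\|v\|_X^2\lesssim I\le\|\alpha\|_2^2\lesssim\varepsilon^2,\label{size}\\
I'=2A+O(I^{1+\gamma/2}),\qquad A'\ge2K-CI^{1+\gamma/2}.\label{virial}
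\end{gather}
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality for the form of $L_-$ gives
\[
\langle\alpha,h\rangle^2\le I\,\langle L_-h,h\rangle
\]
for real mean-zero $h\in X$. Taking $h=\beta$ gives $A^2\le IK$, and taking $h=\alpha$ gives $\|\alpha\|_2^2\lesssim I^{1/2}\|v\|_X$. Since $\cF(\psi(t))<0$, we have $v\neq0$, and \eqref{energy} gives $\|v\|_X^2\lesssim\|\alpha\|_2^2$. Hence $\|v\|_X^2\lesssim I$. Also $I\le\|\alpha\|_2^2$ by \eqref{sharp}. This proves \eqref{size}.

The equation for $v$ is
\[
iv_t=Lv-N(v)+(\theta'-\omega)(R+v)+iz'\partial_x(R+v).
\]
Pair it with $R$ and with $iR'$. The left side drops out by \eqref{orth}. What remains is a linear system for $(\theta'-\omega,z')$ with matrix $\operatorname{diag}(\|R\|_2^2,\|R'\|_2^2)+O(\varepsilon)$ and right side $O(\|v\|_X)$. Thus $|\theta'-\omega|+|z'|\lesssim\|v\|_X$. Now subtract from the equation its mean in $y$. The terms $(\theta'-\omega)R$ and $iz'R'$ disappear, and Lemma \ref{lem-taylor} gives
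\[
\alpha_t=L_-\beta+O(\|v\|_X^{1+\gamma}),\qquad
\beta_t=-L_+\alpha+O(\|v\|_X^{1+\gamma})\qquad\text{in }X^* .
\]
Therefore, by \eqref{size},
\begin{align*}
I'&=2\langle\alpha_t,L_-^{-1}\alpha\rangle=2A+O(I^{1+\gamma/2}),\\
A'&=\langle\alpha_t,\beta\rangle+\langle\beta_t,\alpha\rangle=K-\langle L_+\alpha,\alpha\rangle+O(I^{1+\gamma/2}).
\end{align*}
On the other hand, \eqref{taylor} and \eqref{split} give
\[
0>2\cF(\psi(t))=\cB(v_0)+\langle L_+\alpha,\alpha\rangle+K+O(I^{1+\gamma/2}),
\]
and $\cB(v_0)\ge0$ by Lemma \ref{lem-spec}. So $-\langle L_+\alpha,\alpha\rangle\ge K-CI^{1+\gamma/2}$, which proves \eqref{virial}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1}\,{\rm(ii)}]
Put $J=A/I$. By \eqref{size} we have $|J|\lesssim1$, and $J(0)=\kappa\|\alpha(0)\|_2^2/I(0)\ge\kappa$. Lemma \ref{lem-virial} gives
\begin{equation}\label{convex}
\frac{I'}{I}\ge2J-C\varepsilon^\gamma,\qquad
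J'\ge\frac{2(IK-A^2)}{I^2}-CI^{\gamma/2}\ge-CI^{\gamma/2}.
\end{equation}
Suppose that $J\ge\kappa/2$ on $[0,t]$. For small $\varepsilon$, the first inequality gives $I'\ge\kappa I/2$ there. Hence $I^{\gamma/2}\le\frac4{\kappa\gamma}(I^{\gamma/2})'$, and integrating the second inequality yields
\[
J(t)\ge\kappa-\frac{4C}{\kappa\gamma}\,I(t)^{\gamma/2}\ge\kappa-C''\varepsilon^\gamma\ge\frac{3\kappa}4,
\]
provided that $\varepsilon$ is fixed small enough. By continuity, $J\ge\kappa/2$ on all of $[0,T]$. Consequently
\[
\varepsilon^2\gtrsim I(T)\ge e^{\kappa T/2}I(0)\gtrsim e^{\kappa T/2}\delta^2 .
\]
This forces $T\lesssim\log(1/\delta)$, as claimed.
\end{proof}

\section{The threshold for ground states}

Write $D(u)=\||D_y|^{1/2}u\|_2^2$ and
\[
E_\omega(u)=\|\partial_xu\|_2^2+D(u)+\omega\|u\|_2^2,\qquad W_\omega(u)=\frac{E_\omega(u)}{\|u\|_{p+1}^2}.
\]
A nonzero solution of \eqref{sp} satisfies $E_\omega(u)=\|u\|_{p+1}^{p+1}$, so its action is $\frac{p-1}{2(p+1)}W_\omega(u)^{\frac{p+1}{p-1}}$. Conversely, a minimizer of $W_\omega$ has a multiple that solves \eqref{sp}. By the next lemma, the ground states are therefore exactly the solutions that minimize $W_\omega$.

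\subsection{Existence}

\begin{lemma}\label{lem-exist}
The infimum $w>0$ of $W_\omega$ on $X\setminus\{0\}$ is attained.
\end{lemma}

\begin{proof}
This is the usual concentration argument. Take a minimizing sequence with $\|u_j\|_{p+1}=1$, and let $\Omega_k=[k,k+1]\times\T$. Cutoffs in $x$ commute with $|D_y|$, so the Sobolev inequality gives
\[
\sum_k\|u_j\|_{L^{p+1}(\Omega_k)}^2\lesssim\|u_j\|_X^2\lesssim1 .
\]
Hence $\sup_k\|u_j\|_{L^{p+1}(\Omega_k)}\gtrsim1$. After translating and passing to a subsequence, $u_j\to u\ne0$ weakly in $X$ and almost everywhere. Let $t=\|u\|_{p+1}^{p+1}\in(0,1]$. The Brezis--Lieb lemma \cite{BL} gives $\|u_j-u\|_{p+1}^{p+1}\to1-t$, so
\[
w=E_\omega(u)+\lim E_\omega(u_j-u)\ge w\big(t^{\frac2{p+1}}+(1-t)^{\frac2{p+1}}\big).
\]
Thus $t=1$ and $E_\omega(u)=w$.
\end{proof}

\subsection{Low frequencies}

We use the sharp inequality of Sz.-Nagy \cite{Nagy}: for $h\in H^1(\R)$,
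\begin{equation}\label{nagy}
c_0\|h\|_{p+1}^2\le\|h'\|_2^2+\|h\|_2^2,\qquad c_0=W_1(R_1),
\end{equation}
with equality only for multiples of translates of $R_1$.

\begin{lemma}\label{lem-low}
There is $C_p>0$ such that, for all $u\in X$,
\[
c_0\|u\|_{p+1}^2\le\|\partial_xu\|_2^2+\|u\|_2^2+C_pD(u).
\]
\end{lemma}

\begin{proof}
Let $\eta=\frac{p-1}{2(p+1)}$. Optimizing \eqref{nagy} over dilations gives
\[
c_0\|h\|_{p+1}^2\le\Big(\frac{\|h'\|_2^2}{\eta}\Big)^{\eta}\Big(\frac{\|h\|_2^2}{1-\eta}\Big)^{1-\eta}.
\]
Apply this to $h=u(\cdot,y)$, raise it to the power $\frac{p+1}2$, and integrate in $y$ using H\"older's inequality with exponents $\frac4{p-1}$ and $\frac4{5-p}$. With $\rho(y)=\|u(\cdot,y)\|_{L^2(\R)}$ and $q=\frac{2(p+3)}{5-p}>2$, we get
\[
c_0\|u\|_{p+1}^2\le\Big(\frac{\|\partial_xu\|_2^2}{\eta}\Big)^{\eta}\Big(\frac{\|\rho\|_q^2}{1-\eta}\Big)^{1-\eta}\le\|\partial_xu\|_2^2+\|\rho\|_q^2 .
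\]
We may assume that $u\ne0$, so that the mean $\rho_0$ is positive. The function $k(t)=\|\rho_0+t\rho^\sharp\|_q^2$ satisfies $k'(0)=0$, and $k''\le2(q-1)\|\rho^\sharp\|_q^2$ by H\"older's inequality. Since $H^{1/2}(\T)\subset L^q(\T)$, it follows that
\begin{equation}\label{circle}
\|\rho\|_q^2\le\rho_0^2+(q-1)\|\rho^\sharp\|_q^2\le\|\rho\|_2^2+C_p\||D_y|^{\frac12}\rho\|_2^2 .
\end{equation}
Finally, $\|\rho\|_2=\|u\|_2$ and $\||D_y|^{1/2}\rho\|_2^2\le D(u)$. The latter follows from the triangle inequality in $L^2(\R)$ and the formula
\[
\||D_y|^{\frac12}h\|_2^2=c\iint_{\T^2}\frac{|h(y)-h(y')|^2}{\sin^2\frac{y-y'}2}\,dy\,dy' .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm-2}}

\begin{proof}
If $u(x,y)=U(\sqrt\omega x,y)$, then $W_\omega(u)=\omega^{\frac{p+3}{2(p+1)}}G_\omega(U)$, where
\[
G_\omega(U)=\frac{\|\partial_xU\|_2^2+\|U\|_2^2+\omega^{-1}D(U)}{\|U\|_{p+1}^2}.
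\]
So $R_\omega$ is a ground state if and only if $G_\omega(U)\ge c_0$ for all $U\neq0$. This holds for $\omega\le1/C_p$ by Lemma \ref{lem-low}. It fails for $\omega>\omega_p$, by \eqref{negative} and the expansion
\[
\frac{W_\omega(R+t\chi)}{W_\omega(R)}=1+t^2\,\frac{\langle L_+\chi,\chi\rangle}{\|R\|_{p+1}^{p+1}}+o(t^2).
\]
For each $U$, the quantity $G_\omega(U)$ is continuous and nonincreasing in $\omega$. The set of $\omega$ for which $R_\omega$ is a ground state is therefore an interval $(0,\omega_*]$ with $0<\omega_*\le\omega_p$.

Let $\omega<\omega_*$, and let $U$ minimize $G_\omega$. Then $c_0=G_\omega(U)\ge G_{\omega_*}(U)\ge c_0$, which forces $D(U)=0$. So $U$ is independent of $y$ and gives equality in \eqref{nagy}. Hence every ground state has the form $e^{i\theta}R_\omega(\cdot-z)$.
\end{proof}

\begin{remark}
The proof also gives an explicit lower bound for $\omega_*$. The sharp Sobolev inequality on the circle \cite{Be} states that
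\[
\|\rho\|_q^2\le\sum_{n\in\Z}\lambda_{|n|}|\hat\rho(n)|^2,\qquad
\lambda_n=\prod_{j=0}^{n-1}\frac{j+1-1/q}{j+1/q}.
\]
The sequence $\lambda_n$ is concave, with $\lambda_0=1$ and $\lambda_1=q-1$. So the outer inequality in \eqref{circle} holds with $C_p=q-2=\frac{4(p-1)}{5-p}$, and therefore
\[
\Big(1-\frac{(p-1)^2}{16}\Big)\omega_p\le\omega_*\le\omega_p .
\]
\end{remark}

\end{document}
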